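\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{The Storage Cost of Availability in Locally Repairable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Popular contents in a distributed storage system should be readable in several ways at the same time. A code has locality $r$ and availability $t$ if each stored symbol can be recovered from each of $t$ disjoint groups of at most $r$ other symbols. For large $r$, known constructions spend a fraction of about $t/r$ of the storage on redundancy, whereas the general bound of Tamo, Barg and Frolov requires only about $(1+\frac12+\cdots+\frac1t)/r$. In this work, we close this gap. We show that every code, linear or not and over any alphabet, needs a fraction of at least $\int_0^1(1+ru^{1-1/t})^{-1}du$, which is $(1-o(1))t/r$ whenever $t=o(\log r)$. The bound adds up over symbols with different requirements, so encoding them separately is asymptotically optimal. We further show that for fixed $t$ and large alphabets, the best rate at relative distance $\delta$ is $1-\delta-t(1-\delta^{1/t})/r+o(1/r)$. The converse proofs use a recursive peeling argument resembling one that Tian and Liu applied to multilevel diversity coding with regeneration.
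\end{abstract}

\section{Introduction}

Large storage systems rely on erasure codes, and they must rebuild lost or temporarily unreachable symbols all the time. Two measures of the cost of this operation have been studied in depth. Regenerating codes \cite{Dimakis} limit the amount of data downloaded; see \cite{Tian26} for recent progress on their fundamental limits. Locally repairable codes \cite{Gopalan,PD} limit the number $r$ of nodes contacted.

A single repair group per symbol is often not enough. When many users ask for the same symbol, the system should be able to serve them from disjoint sets of nodes. This motivates codes with availability \cite{WangZhang,Rawat,TBF}, in which each symbol has $t$ disjoint repair groups of size at most $r$. The most basic question about these codes is how much redundancy they need; see \cite{Survey} for a survey. For a code of length $n$ and dimension $k$, Tamo, Barg and Frolov \cite{TBF} proved that
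\begin{align}
\frac kn\le\prod_{j=1}^t\Big(1+\frac1{jr}\Big)^{-1}.\label{eq:TBF}
\end{align}
For large $r$, this asks for $1-k/n$ to be at least about $(1+\frac12+\cdots+\frac1t)/r$. On the other side, product codes and the binary codes of rate $r/(r+t)$ due to Wang, Zhang and Liu \cite{WZL} use about $t/r$. The two expressions differ by a factor of order $t/\log t$.

Stronger bounds are known for restricted classes. For linear codes with $t=2$, the optimal rate is $r/(r+2)$ \cite{PLK}. The extension of that result to sequential recovery \cite{BKK} applies to linear codes with any $t$, but its leading term stays at $2/r$. Balaji and Kumar \cite{BK} obtained the leading term $t/r$ for linear codes with \emph{strict} availability, where the repair groups come from one parity-check matrix with row weight $r+1$ and column weight $t$ whose rows meet in at most one position. Binary linear codes with small parameters were studied in \cite{KC}. To our knowledge, the correct leading term was not known for general linear codes with any $t\ge3$, nor for nonlinear codes with any $t\geq2$. The situation for the minimum distance is similar. At relative distance $\delta$, the general bounds in \cite{WangZhang,Rawat,TBF} charge about $(1-\delta)/r$ in rate for any $t$. Refinements based on shortening and generalized Hamming weights appear in \cite{PLK,BK,KNF}, and for linear codes with $t=2$ the bound in \cite{PLK} already has the leading term found below.

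In this work we determine the leading term for all codes. The redundancy is $(1-o(1))t/r$, so each additional repair group costs asymptotically as much as the first. At relative distance $\delta$, the loss in rate relative to the Singleton bound is $(t(1-\delta^{1/t})+o(1))/r$. We also allow each symbol to have its own parameters, and show that mixing symbols with different requirements gives no gain to first order.

The difficulty is that the repair groups of a general code need not have any symmetry. Groups of different symbols may overlap arbitrarily, and a symbol may help another without being helped in return. Our approach has a parallel in the work of Tian and Liu \cite{TianLiu} on multilevel diversity coding with regeneration, which compared separate coding with mixing and named the locally repairable setting as a future direction. Their converse at the minimum storage point strengthens the target to a statement about conditional entropies, and peels off one layer at a time. In each round the starting expression comes back with a different coefficient and is cancelled. Our proof has two similar steps. Their symmetrization over the nodes, and with it Han's inequality, is not available here because it destroys locality. We work with adaptive weights on the nodes. The weighted sum that we bound resembles the Caro--Wei and Shearer bounds for independent sets \cite{Caro,Wei,Shearer}, and the mean-preserving update of the weights is an idea from graph coloring \cite{Johansson,MS}.

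Section \ref{sec:formulation} defines the problem and treats separate coding, and Section \ref{sec:main} states the results. The redundancy bound is proved in Section \ref{sec:redundancy}, and the tradeoff with the distance in Section \ref{sec:tradeoff}. Section \ref{sec:conclusion} lists what remains open. Routine proofs are collected in the Appendix.

\section{Problem Formulation and Preliminaries}
\label{sec:formulation}

\subsection{Problem Formulation}

Write $I_n=\{1,2,\ldots,n\}$ and $z_+=\max(z,0)$. A code of length $n$ over an alphabet $\Sigma$ of size $q\ge2$ is a set $\mathcal C\subseteq\Sigma^n$ with at least two elements. Node $j$ stores the $j$-th symbol of the codeword. The dimension is $k=\log_q|\mathcal C|$, which need not be an integer, and the minimum Hamming distance is denoted by $d$. No algebraic structure is assumed, so vector codes and nonlinear codes are included.

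\begin{definition}
Node $j$ has $(r_j,t_j)$-availability if there are pairwise disjoint sets $R_{j,1},\ldots,R_{j,t_j}\subseteq I_n\setminus\{j\}$, each of size at most $r_j$, such that for every $s$ the $j$-th symbol of a codeword is a function of its symbols in $R_{j,s}$. These sets are the repair groups of node $j$. Here $r_j\geq 1$, and $t_j=0$ means that nothing is required. An $(r,t)$ code is a code in which every node has $(r,t)$-availability.
\end{definition}

\begin{definition}
The minimum redundancy $\rho_q(r,t)$ is the infimum of $1-k/n$ over all $(r,t)$ codes with alphabet size $q$. For $\delta\in[0,1)$, the optimal rate $R(r,t,\delta)$ is the limit superior, as $n\to\infty$, of the supremum of $k/n$ over all alphabets and all $(r,t)$ codes of length $n$ with $d>\delta n$.
\end{definition}

In the converse proofs, $X=(X_1,\ldots,X_n)$ is a uniformly random codeword, $X_U=(X_j)_{j\in U}$, and entropies are in base $q$. Thus $H(X)=k$ and $H(X_j)\le1$. The union of the repair groups of node $j$ is denoted by $N_j$.

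\subsection{Separate Coding}

Suppose that the nodes fall into classes, and that the $n_\ell$ nodes of class $\ell$ require $(r_\ell,t_\ell)$-availability with $t_\ell\ge1$. The simplest strategy encodes each class on its own, using products of single parity-check codes.

\begin{lemma}\label{lem:separate}
Suppose that $(r_\ell+1)^{t_\ell}$ divides $n_\ell$ for each $\ell$. Over every alphabet, separate coding meets the requirements with redundancy
\begin{align}
n-k=\Delta_{\mathrm{sep}}\triangleq\sum_\ell n_\ell\bigg[1-\Big(\frac{r_\ell}{r_\ell+1}\Big)^{t_\ell}\bigg]\le\sum_\ell\frac{n_\ell t_\ell}{r_\ell+1}.
\end{align}
\end{lemma}

We shall compare this cost with the quantities
\begin{align}
c(r,t)\triangleq\int_0^1\frac{du}{1+ru^{1-1/t}},\qquad \theta(r,t)\triangleq\int_0^1\frac{dy}{1+ry^{t-1}},\qquad t\ge1,
\end{align}
and we set $c(r,0)=0$.

\begin{lemma}\label{lem:c}
For $r,t\ge1$ we have $c(r,t)=\frac tr(1-\theta(r,t))$. Moreover,
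\begin{align*}
\theta(r,1)=\frac1{r+1},\qquad\theta(r,2)=\frac{\ln(r+1)}r,\qquad\theta(r,t)\le\frac\pi2\,r^{-1/(t-1)}\quad(t\ge3),
\end{align*}
and $1-\theta(r,t)\ge\frac12(1-r^{-1/(t-1)})$ for $t\ge2$.
\end{lemma}

Both lemmas are proved in the Appendix.

\section{Main Results}
\label{sec:main}

The first result charges each node for its own requirement. It holds at every length, with no error term.

\begin{theorem}\label{thm:redundancy}
If node $j$ has $(r_j,t_j)$-availability for each $j\in I_n$, then
\begin{align}
n-k\ge\sum_{j=1}^nc(r_j,t_j).
\end{align}
In particular, every $(r,t)$ code satisfies $k/n\le1-c(r,t)$.
\end{theorem}

For $t=1$ this is the familiar bound $k/n\le r/(r+1)$. For larger $t$, it matches separate coding to first order.

\begin{corollary}\label{cor:rate}
For every $q\ge2$ and $r,t\geq1$,
\begin{align}
\frac tr\big(1-\theta(r,t)\big)\le\rho_q(r,t)\le\frac t{r+1}.
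\end{align}
As $r\to\infty$, we therefore have $\rho_q(r,t)=(1-o(1))t/r$ if $t=o(\log r)$, and $\rho_q(r,t)=\Theta(t/r)$ if $t=O(\log r)$.
\end{corollary}

Table \ref{tab:compare} compares the bounds numerically. The improvement over (\ref{eq:TBF}) is already visible at moderate $r$. It is not uniform: for very small $r$, or when $t$ is large compared with $r$, the bound (\ref{eq:TBF}) can be the better one.

\begin{table}[ht]
\centering
\caption{Bounds on $r\cdot\rho_2(r,t)$, rounded to two decimals.\label{tab:compare}}
\begin{tabular}{|l|ccc|ccc|}
\hline
&\multicolumn{3}{c|}{$t=2$}&\multicolumn{3}{c|}{$t=3$}\\
$r$&10&100&1000&10&100&1000\\\hline
Lower bound (\ref{eq:TBF})&1.34&1.48&1.50&1.62&1.81&1.83\\
Lower bound of Theorem \ref{thm:redundancy}&1.52&1.91&1.99&1.80&2.56&2.85\\
Construction of \cite{WZL}&1.67&1.96&2.00&2.31&2.91&2.99\\\hline
\end{tabular}
\end{table}

In the regenerating setting, mixing contents with different requirements can strictly improve on separate coding \cite{TianLiu}. The next corollary shows that here any such gain vanishes as the localities grow. It also covers the case where only the information symbols need to be available.

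\begin{corollary}\label{cor:mixing}
(i) In the setting of Lemma \ref{lem:separate}, every code that meets the requirements has $n-k\ge(1-\max_\ell\theta(r_\ell,t_\ell))\Delta_{\mathrm{sep}}$.

(ii) If the $k$ information symbols of a systematic code have $(r,t)$-availability, then $n-k\ge(1-\theta(r,t))\,tk/r$. The value $n-k=tk/r$ is attained for $k=r^t$.
\end{corollary}

The corollaries are proved in the Appendix. Our next two results concern codes that must also survive many erasures. The first is a Singleton-type bound.

\begin{theorem}\label{thm:singleton}
Consider an $(r,t)$ code with $t\ge1$. Let $e$ be an integer with $0\le e\le d-1$, and put $\delta=e/n$. Then
\begin{align}
k\le n-e-n\,c(r,t)\big(1-\delta^{1/t}\big)+(t+2+\ln n)\,n^{2/3}.
\end{align}
\end{theorem}

For $t=1$ and $n\to\infty$, this reduces to $k/n\le(1-\delta)r/(r+1)$, the asymptotic form of the bound in \cite{Gopalan,PD}. For every other fixed $t$, it is tight to first order in $1/r$.

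\begin{theorem}\label{thm:tradeoff}
Fix $t\ge2$. As $r\to\infty$, uniformly in $\delta\in[0,1)$,
\begin{align}
R(r,t,\delta)=1-\delta-\frac{t\,(1-\delta^{1/t})}r+O\big(r^{-1-1/(3t)}\big).
\end{align}
Linear codes over sufficiently large fields attain this rate.
\end{theorem}

The coefficient $t(1-\delta^{1/t})$ equals $t$ at $\delta=0$, but for $\delta>0$ it stays below $\ln(1/\delta)$ for all $t$. Thus a code that already has a positive relative distance pays less and less for each further repair group.

\section{The Minimum Redundancy: Proof of Theorem \ref{thm:redundancy}}
\label{sec:redundancy}

We reveal the nodes a few at a time, and follow the redundancy left in the set $U$ of nodes not yet revealed:
\begin{align}
D(U)\triangleq|U|-H(X_U|X_{I_n\setminus U}).
\end{align}
Clearly $D(\emptyset)=0$ and $D(I_n)=n-k$. Two auxiliary lemmas are needed. The first one contains everything that we use about entropy.

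\begin{lemma}\label{lem:D}
Let $U\subseteq I_n$.
\begin{itemize}
\item[(i)] If $V\subseteq U$, then $D(V)\le D(U)$.
\item[(ii)] If $i\in U$ and $S=\{i\}\cup(R_{i,s}\cap U)$ for some $s$, then $D(U)\ge1+D(U\setminus S)$.
\item[(iii)] If $0\le e\le d-1$ is an integer, then $D(U)\ge\min(|U|,e)$.
\end{itemize}
\end{lemma}
\begin{proof}
For any $S\subseteq U$, the chain rule gives
\begin{align*}
D(U)-D(U\setminus S)=|S|-H(X_S|X_{I_n\setminus U}).
\end{align*}
The entropy on the right is at most $|S|$, which proves (i). In case (ii), $X_i$ is a function of $X_{S\setminus\{i\}}$ and $X_{I_n\setminus U}$, so this entropy is at most $|S|-1$. For (iii), take $V\subseteq U$ of size $\min(|U|,e)$. The symbols outside $V$ determine the codeword, so $D(V)=|V|$, and (i) applies.
\end{proof}

We now introduce the weights. Let $J=\{j:t_j\ge1\}$. A \emph{weighting} is a vector $p\in[0,\infty)^n$ whose support $U$ is contained in $J$. Write $p(A)=\sum_{j\in A}p_j$. For $j\in U$, let
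\begin{align}
x_j\triangleq\frac{p(N_j)}{t_j}.
\end{align}
Since the repair groups of node $j$ are disjoint, $x_j$ is their average weight. Define
\begin{align}
F_t(a,x)\triangleq\int_0^1\frac{a\,du}{a+u^{1-1/t}x}\quad(a>0,\ x\ge0),\qquad\Phi(p)\triangleq\sum_{j\in U}F_{t_j}(p_j,x_j).
\end{align}
The function $F_t$ takes values in $(0,1]$ and is unchanged when $a$ and $x$ are multiplied by the same positive number. It is nonincreasing and convex in $x$, and $F_t(1,r)=c(r,t)$. Integrating the derivative of $u\mapsto ua/(a+u^{1-1/t}x)$ over $[0,1]$ gives the identity
\begin{align}
F_t(a,x)+\Big(1-\frac1t\Big)x\,\frac{\partial F_t}{\partial x}(a,x)=\frac a{a+x}.\label{eq:ode}
\end{align}

Given a weighting $p$ with nonempty support $U$, choose a node $i\in U$ that minimizes $p_i+x_i$, and then a repair group with $p(R_{i,s})\le x_i$. Ties are broken by a fixed rule. We call $S=\{i\}\cup(R_{i,s}\cap U)$ the \emph{light set} of $p$. Its weight $b=p(S)$ satisfies
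\begin{align}
b\le p_j+x_j\qquad\text{for all }j\in U.\label{eq:light}
\end{align}
For $0<\epsilon<1$, let $p^-$ be obtained from $p$ by setting the weights in $S$ to zero, and let $p^+$ be obtained by dividing them by $1-\epsilon$. Then
\begin{align}
p=\epsilon p^-+(1-\epsilon)p^+,\label{eq:mean}
\end{align}
and the supports of $p^-$ and $p^+$ are $U\setminus S$ and $U$, respectively.

\begin{lemma}\label{lem:peel}
For every weighting $p$ with nonempty support and every $0<\epsilon<1$,
\begin{align}
\Phi(p)\le\epsilon\big(1+\Phi(p^-)\big)+(1-\epsilon)\Phi(p^+)+n\epsilon^2.
\end{align}
\end{lemma}
\begin{proof}
We bound the contribution $\Gamma_j$ of each node $j\in U$ to $\epsilon\Phi(p^-)+(1-\epsilon)\Phi(p^+)$.

Suppose first that $j\notin S$. Then $p_j$ is the same in all three weightings. Since $x_j$ is linear in $p$, (\ref{eq:mean}) and the convexity of $F_{t_j}$ in its second argument give
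\begin{align}
\Gamma_j\ge F_{t_j}(p_j,x_j).\label{eq:outside}
\end{align}

Now suppose that $j\in S$. Abbreviate $F=F_{t_j}$ and $\gamma=1-1/t_j$, and let $y_j=p(N_j\cap S)/t_j$. Because $j\notin N_j$, (\ref{eq:light}) implies
\begin{align}
y_j\le\frac{b-p_j}{t_j}\le\frac{x_j}{t_j},\qquad\text{and hence}\qquad x_j-y_j\ge\gamma x_j.\label{eq:overlap}
\end{align}
Put $A=-\gamma x_j\frac{\partial F}{\partial x}(p_j,x_j)$. By (\ref{eq:ode}), $F(p_j,x_j)-A=p_j/(p_j+x_j)$, and in particular $A\le1$. Node $j$ contributes nothing to $\Phi(p^-)$, so
\begin{align}
\Gamma_j&=(1-\epsilon)F\Big(\frac{p_j}{1-\epsilon},\ \frac{y_j}{1-\epsilon}+x_j-y_j\Big)\nonumber\\
&\stackrel{(a)}{=}(1-\epsilon)F\big(p_j,\ x_j-\epsilon(x_j-y_j)\big)\nonumber\\
&\stackrel{(b)}{\ge}(1-\epsilon)F\big(p_j,\ x_j-\epsilon\gamma x_j\big)\nonumber\\
&\stackrel{(c)}{\ge}(1-\epsilon)\big(F(p_j,x_j)+\epsilon A\big)\nonumber\\
&=F(p_j,x_j)-\epsilon\,\frac{p_j}{p_j+x_j}-\epsilon^2A\nonumber\\
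&\stackrel{(d)}{\ge}F(p_j,x_j)-\epsilon\,\frac{p_j}b-\epsilon^2.\label{eq:inside}
\end{align}
Here $(a)$ multiplies both arguments by $1-\epsilon$, $(b)$ uses (\ref{eq:overlap}) and monotonicity, $(c)$ uses convexity, and $(d)$ uses (\ref{eq:light}). Adding (\ref{eq:outside}) and (\ref{eq:inside}) over all $j\in U$, and recalling that $\sum_{j\in S}p_j=b$, proves the lemma.
\end{proof}

The right-hand side of Lemma \ref{lem:peel} has one term in which a repair group has been peeled off. It has another in which the original quantity returns, on the same set of nodes, with the smaller coefficient $1-\epsilon$. As in \cite{TianLiu}, the returning term can be cancelled.

\begin{proof}[Proof of Theorem \ref{thm:redundancy}]
For $U\subseteq J$, let $\Phi^*(U)$ be the supremum of $\Phi(p)$ over all weightings with support $U$. It is finite, since $\Phi(p)\le|U|$. We prove by induction on $|U|$ that
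\begin{align}
\Phi^*(U)\le D(U).\label{eq:claim}
\end{align}
Both sides vanish for $U=\emptyset$. Let $U$ be nonempty, let $p$ have support $U$, and let $S$ be its light set. For any $0<\epsilon<1$,
\begin{align*}
\Phi(p)&\stackrel{(a)}{\le}\epsilon\big(1+D(U\setminus S)\big)+(1-\epsilon)\Phi^*(U)+n\epsilon^2\\
&\stackrel{(b)}{\le}\epsilon D(U)+(1-\epsilon)\Phi^*(U)+n\epsilon^2,
\end{align*}
where $(a)$ combines Lemma \ref{lem:peel} with the induction hypothesis, and $(b)$ is Lemma \ref{lem:D}(ii). The last expression does not depend on $p$. Taking the supremum over $p$, subtracting $(1-\epsilon)\Phi^*(U)$ and dividing by $\epsilon$, we get $\Phi^*(U)\le D(U)+n\epsilon$. Letting $\epsilon\to0$ establishes (\ref{eq:claim}).

Finally, let $p$ be the indicator vector of $J$. Then $x_j\le r_j$ for $j\in J$, and so
\begin{align*}
n-k=D(I_n)\ge D(J)\ge\Phi(p)\ge\sum_{j\in J}F_{t_j}(1,r_j)=\sum_{j=1}^nc(r_j,t_j).
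\end{align*}
This completes the proof.
\end{proof}

It is instructive to compare this argument with the proof of (\ref{eq:TBF}) in \cite{TBF}, which reveals the nodes in a uniformly random order. In such an order, all $t$ groups of a node shrink at the same pace. They tend to be exhausted at about the same time, and the node is then counted only once. We reveal a whole light set at once. By (\ref{eq:overlap}), this set holds at most a $1/t$ share of the weight in the repair groups of any of its members. The remaining share serves nodes that are still hidden, and it is not wasted.

\section{The Rate--Distance Tradeoff: Proofs of Theorems \ref{thm:singleton} and \ref{thm:tradeoff}}
\label{sec:tradeoff}

We begin with a code construction, and then return to the converse.

\subsection{A Family of Codes}

The construction follows a standard pattern: local parity checks on a sparse random structure, supplemented by generic global checks (compare \cite{Gopalan,TBF}). The task is to count the global checks accurately. Fix $t\ge2$ and $r\ge(6t)^3$, and put
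\begin{align}
\mu=\lfloor r-r^{2/3}\rfloor,\qquad\xi=3tr^{-1/3}+\frac{t+1}\mu+\sqrt{\frac t\mu}.
\end{align}
Note that $\mu\ge r/2$, $3tr^{-1/3}\le1/2$ and $\xi\mu/2\ge t+1$.

\begin{prop}\label{prop:code}
Let $\delta\in[0,1)$. For every sufficiently large integer $w$, there are a length $n$ with $(1-3tr^{-1/3})\mu w\le n\le\mu w$, a finite field, and a linear space of words of length $n$ over this field, such that every node has $(r,t)$-availability, every nonzero word has weight greater than $\delta n$, and the dimension satisfies
\begin{align}
k\ge n-\delta n-tw\big(1-(\delta-\xi)_+^{1/t}\big)-1.
\end{align}
\end{prop}
\begin{proof}
\textbf{Placing the nodes:} Draw $n_0=\mu w$ independent uniform tuples from $I_w^t$. There are $tw$ local checks, indexed by $(s,a)\in I_t\times I_w$, and a tuple $v$ lies on the check $(s,a)$ if $v_s=a$.

Fix sets $A_1,\ldots,A_t\subseteq I_w$, and let $\gamma_s=|A_s|/w$. By Hoeffding's inequality, the number of tuples in $A_1\times\cdots\times A_t$ is at most
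\begin{align}
n_0\Big(\prod_{s=1}^t\gamma_s+\sqrt{t/\mu}\Big),\label{eq:mixing}
\end{align}
except with probability at most $\exp(-2tw)$. There are $2^{tw}$ choices of the sets, so with probability greater than $1/2$ this holds for all of them.

Call a tuple bad if one of its checks contains more than $r$ other tuples, or if it shares two checks with another tuple. The number of other tuples on one of its checks has mean and variance at most $\mu$. By Chebyshev's inequality, this number exceeds $r$ with probability at most $r^{-1/3}$. Hence a tuple is bad with probability at most $tr^{-1/3}+\binom t2\mu/w$, which is at most $\frac32tr^{-1/3}$ for large $w$. By Markov's inequality, with probability at least $1/2$ the fraction of bad tuples is at most $3tr^{-1/3}$.

Fix an outcome with both properties and discard the bad tuples. The remaining $n$ tuples are the nodes. Every check contains at most $r+1$ nodes, and two distinct checks share at most one node.

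\vspace{0.1cm}
\textbf{Counting the global checks:} Put $e=\lfloor\delta n\rfloor$ and $g=tw(\delta-\xi)_+^{1/t}\le tw$. We have $g\le e$. Indeed, $g=0$ if $\delta\le\xi$, and otherwise $e\ge\xi\mu w/2-1\ge tw$. Let $h=\lceil e-g\rceil\geq 0$. For a set $E$ of nodes, let $T(E)$ be the set of local checks that meet $E$. We claim that
\begin{align}
|E|\le|T(E)|+h\qquad\text{whenever }|E|\le e.\label{eq:hall}
\end{align}
If $|E|\le e-tw$, then $|E|\le h$. Otherwise, let $\gamma_sw$ be the number of checks of the form $(s,a)$ in $T(E)$. By (\ref{eq:mixing}),
\begin{align*}
\prod_{s=1}^t\gamma_s\ge\frac{\delta n-1-tw}{n_0}-\sqrt{\frac t\mu}\ge\delta-\xi.
\end{align*}
The inequality of arithmetic and geometric means gives $|T(E)|=w\sum_s\gamma_s\ge g$, and (\ref{eq:hall}) follows.

\vspace{0.1cm}
\textbf{Choosing the coefficients:} Form a matrix with $n$ columns and $tw+h$ rows. The row of a local check has an indeterminate at each node on that check and zeros elsewhere. The other $h$ rows have an indeterminate in every position, and all indeterminates are distinct. By (\ref{eq:hall}) and Hall's theorem, any $e$ columns can be matched to distinct rows through nonzero entries. These columns therefore have an $e\times e$ minor that is a nonzero polynomial over every field.

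Multiply one such minor for each set of $e$ columns, together with all the indeterminates. The product is a nonzero polynomial, so it is nonzero at some point over a sufficiently large finite field. Substitute this point, and take the null space of the matrix.

Any $e$ columns are independent, so nonzero words have weight at least $e+1>\delta n$. The $t$ local checks through a node give it $t$ disjoint repair groups of size at most $r$. Finally, $k\ge n-tw-h\ge n-e-(tw-g)-1$.
\end{proof}

\subsection{Forward Proof of Theorem \ref{thm:tradeoff}}

For fixed $t$, we have $\xi=O(r^{-1/3})$ and $tw/n\le\frac tr(1+O(r^{-1/3}))$. Also $(\delta-\xi)_+^{1/t}\ge\delta^{1/t}-\xi^{1/t}$. Letting $w\to\infty$ in Proposition \ref{prop:code} yields
\begin{align*}
R(r,t,\delta)\ge1-\delta-\frac tr\big(1+O(r^{-1/3})\big)\big(1-\delta^{1/t}+\xi^{1/t}\big)=1-\delta-\frac{t(1-\delta^{1/t})}r-O\big(r^{-1-1/(3t)}\big).
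\end{align*}
If this lower bound is not positive, it holds trivially, because repetition codes show that $R(r,t,\delta)\ge0$. The implied constants depend only on $t$.\qed

\subsection{Converse Proofs}

To use the distance, the peeling must stop while about $e$ nodes are still hidden, so that Lemma \ref{lem:D}(iii) can be applied to them. We therefore read Lemma \ref{lem:peel} as one step of a random process, and control how fast this process reveals the nodes.

\begin{proof}[Proof of Theorem \ref{thm:singleton}]
The case $e=0$ follows from Theorem \ref{thm:redundancy}, so assume $0<\delta<1$. Write $c=c(r,t)$, $\tau=\ln(1/\delta)$ and $K=n^{1/3}$. Let $M$ be a large integer, and put $\eta=\tau/M$ and $\zeta=2Kn\eta$. We take $M$ large enough that $\zeta\le1/2$. At the end, $M$ will tend to infinity with everything else fixed.

\vspace{0.1cm}
\textbf{The process:} The state at time $m=0,1,\ldots,M$ consists of a weighting $p^{(m)}$ and a counter $L_m$. Write $U_m$ for the support of $p^{(m)}$, $P_m$ for its total weight, and $\Phi_m=\Phi(p^{(m)})$. Initially all weights are $1$ and $L_0=0$.

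The step from $m$ to $m+1$ is \emph{idle}, and changes nothing, if $U_m$ is empty or if the light set $S$ of $p^{(m)}$ has weight $b>K$. Otherwise it is \emph{active}, and we put
\begin{align}
\epsilon=1-\exp(-\eta P_m/b).
\end{align}
With probability $\epsilon$, we pass to $p^-$ and increase the counter by one. With probability $1-\epsilon$, we pass to $p^+$.

All nonzero weights stay in $[1,2K]$. Indeed, if this holds at time $m$, then in an active step $b\ge1$ and $\epsilon\le\eta P_m/b\le\zeta\le1/2$. Each new weight in $S$ is then at most $b/(1-\epsilon)\le2K$. By (\ref{eq:mean}), $\E P_m=n$ for all $m$. By Lemma \ref{lem:D}(ii) and (iii), every outcome of the process satisfies
\begin{align}
n-k\ge L_M+D(U_M)\ge L_M+\min(|U_M|,e).\label{eq:path}
\end{align}
It remains to bound the expectations of the two terms on the right.

\vspace{0.1cm}
\textbf{The counter:} Since $\Phi_0\ge cn$, Lemma \ref{lem:peel} gives
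\begin{align}
\E[L_m+\Phi_m]\ge cn-Mn\zeta^2,\qquad 0\le m\le M.\label{eq:sub}
\end{align}
From $a+u^{1-1/t}x\ge u^{1-1/t}(a+x)$ we obtain $F_t(a,x)\le ta/(a+x)$. Together with (\ref{eq:light}), this shows that $\Phi_m\le tP_m/b$ whenever $U_m$ is nonempty.

In an active step, the counter therefore increases with probability $\epsilon\ge\eta P_m/b-\zeta^2\ge\eta\Phi_m/t-\zeta^2$. In an idle step, we have $\Phi_m/t\le P_m/K$. In both cases, the conditional expectation of $L_{m+1}-L_m$ is at least $\eta(\Phi_m/t-P_m/K)-\zeta^2$. Taking expectations and using (\ref{eq:sub}), we find
\begin{align*}
\E L_{m+1}-\E L_m\ge\frac\eta t\,(a_M-\E L_m),\qquad\text{where}\quad a_M=cn-\frac{tn}K-Mn\zeta^2-\frac{t\zeta^2}\eta.
\end{align*}
Thus $a_M-\E L_{m+1}\le(1-\eta/t)(a_M-\E L_m)$, and so $\E L_M\ge a_M(1-(1-\eta/t)^M)$. As $M\to\infty$, we have $a_M\to cn-tn/K$ and $(1-\eta/t)^M\to\delta^{1/t}$. Hence
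\begin{align}
\liminf_{M\to\infty}\E L_M\ge cn\big(1-\delta^{1/t}\big)-tn^{2/3}.\label{eq:counter}
\end{align}

\vspace{0.1cm}
\textbf{The hidden nodes:} Define
\begin{align*}
G_m=\sum_{j\in U_m}p_j^{(m)}\big(1+m\eta-\ln p_j^{(m)}\big),
\end{align*}
so that $G_0=n$. We have $z(1-\ln z)\le1$ for all $z>0$. Applying this to $z=\delta p_j^{(M)}$, and using $M\eta=-\ln\delta$, gives
\begin{align}
|U_M|\ge\delta G_M.\label{eq:support}
\end{align}

In an idle step, $G_{m+1}-G_m=\eta P_m\ge0$. In an active step, the conditional mean of $G_{m+1}-G_m$ is
\begin{align*}
\eta P_m+\sum_{j\in S}p_j^{(m)}\ln(1-\epsilon)=\eta P_m-b\cdot\frac{\eta P_m}b=0.
\end{align*}
Consequently $G_M\ge n+Z$, where $Z$ is the sum of the increments over the active steps, and $Z$ is a sum of martingale differences.

Put $\Lambda=1+\tau+\ln(2K)$. The two possible values of $G_{m+1}$ in an active step differ only in the terms with $j\in S$, and so by at most $2b\Lambda$. The conditional variance of that step is thus at most $4\epsilon b^2\Lambda^2\le4\eta P_mK\Lambda^2$. Summing over the steps gives $\E Z^2\le4\tau nK\Lambda^2$. Since $\E Z=0$, it follows that $\E(-Z)_+=\frac12\E|Z|\le\Lambda\sqrt{\tau nK}$. By (\ref{eq:support}) and $e=\delta n$,
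\begin{align}
\E\min(|U_M|,e)\ge e-\delta\,\E(-Z)_+\ge e-\delta\sqrt\tau\,\Lambda\,n^{2/3}\ge e-(2+\ln n)\,n^{2/3}.\label{eq:hidden}
\end{align}
The last step uses the fact that $\sqrt\tau\exp(-\tau)$ and $\tau^{3/2}\exp(-\tau)$ are both at most $1/2$.

Taking expectations in (\ref{eq:path}), inserting (\ref{eq:counter}) and (\ref{eq:hidden}), and letting $M\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Converse Proof of Theorem \ref{thm:tradeoff}]
If $d>\delta n$, then Theorem \ref{thm:singleton} applies with $e=\lfloor\delta n\rfloor$. Its error term does not depend on the alphabet. Dividing by $n$, letting $n\to\infty$ and using Lemma \ref{lem:c}, we obtain
\begin{align*}
R(r,t,\delta)\le1-\delta-c(r,t)\big(1-\delta^{1/t}\big)\le1-\delta-\frac{t(1-\delta^{1/t})}r+\frac tr\,\theta(r,t).
\end{align*}
By the same lemma, $\theta(r,t)=O(r^{-1/(3t)})$ for fixed $t\ge2$.
\end{proof}

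\section{Concluding remarks}
\label{sec:conclusion}

We studied the storage cost of giving every symbol $t$ disjoint repair groups of size $r$. For large $r$, the cost is $t/r$ to first order, over every alphabet, and neither nonlinear coding nor the mixing of symbols with different requirements reduces it. With a relative distance $\delta$ and a large alphabet, the cost becomes $t(1-\delta^{1/t})/r$. Both converse results come from one peeling inequality for weighted nodes.

These characterizations are asymptotic in $r$, and several questions remain. First, we have not determined the exact optimal rate for fixed $r$. For $t=2$, our bound leaves a gap of order $(\log r)/r^2$ to the optimal rate $r/(r+2)$ of linear codes. Second, $c(r,t)$ never exceeds $\ln(r+1)/r$, so the regime in which $t$ grows faster than $\log r$ calls for other methods. Third, the codes of Proposition \ref{prop:code} are not explicit, and their fields are large. It would be useful to reach the same tradeoff with explicit codes over small fields.

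\section*{Appendix: Proofs of Lemma \ref{lem:separate}, Lemma \ref{lem:c}, Corollary \ref{cor:rate} and Corollary \ref{cor:mixing}}

\begin{proof}[Proof of Lemma \ref{lem:separate}]
Identify the alphabet with $\mathbb Z_q$. Consider the arrays indexed by $I_{r+1}^t$ that sum to zero along every axis-parallel line. The entries indexed by $I_r^t$ can be chosen freely and determine the rest, so the dimension is $r^t$. The $t$ lines through an entry give it $t$ disjoint repair groups of size $r$. Splitting each class into such arrays gives the stated redundancy. The inequality follows from $(1-z)^t\ge1-tz$ with $z=1/(r+1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:c}]
The substitution $u=y^t$ gives
\begin{align*}
c(r,t)=\frac tr\int_0^1\frac{ry^{t-1}}{1+ry^{t-1}}\,dy=\frac tr\big(1-\theta(r,t)\big).
\end{align*}
The values of $\theta$ for $t=1,2$ follow by direct integration. For $a=t-1\ge2$,
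\begin{align*}
\theta(r,t)\le r^{-1/a}\int_0^\infty\frac{dz}{1+z^a}=r^{-1/a}\,\frac{\pi/a}{\sin(\pi/a)}\le\frac\pi2\,r^{-1/a}.
\end{align*}
For the last claim, observe that $ry^{t-1}/(1+ry^{t-1})\ge1/2$ when $y\ge r^{-1/(t-1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
The lower bound follows from Theorem \ref{thm:redundancy} and Lemma \ref{lem:c}, and the upper bound from Lemma \ref{lem:separate} with a single class. By Lemma \ref{lem:c}, $\theta(r,t)\to0$ when $t=o(\log r)$, and $1-\theta(r,t)$ stays bounded away from zero when $t=O(\log r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mixing}]
For (i), Theorem \ref{thm:redundancy} gives $n-k\ge\sum_\ell(1-\theta(r_\ell,t_\ell))n_\ell t_\ell/r_\ell$, while $\Delta_{\mathrm{sep}}\le\sum_\ell n_\ell t_\ell/r_\ell$. For (ii), apply Theorem \ref{thm:redundancy} with $t_j=0$ at the parity nodes. To attain $tk/r$, arrange the information symbols in an array indexed by $I_r^t$, and store the sum in $\mathbb Z_q$ of each of its $tr^{t-1}$ axis-parallel lines.
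\end{proof}

\end{document}
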